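\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\textup{\textbf{I}}}
\newcommand{\II}{\textup{\textbf{II}}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\concat}{{}^\frown}

\begin{document}

\title{The adversarial Ramsey principle for $\infty$-Borel sets\\ and determinacy on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
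\maketitle

\begin{abstract}
We prove in $ZF+DC+AD$ that every $\infty$-Borel set is adversarially Ramsey in every analytic Gowers space. It follows that de Rancourt's conjecture on the adversarial Ramsey property of arbitrary sets holds under $AD^+$, and hence in $L(\R)$ under $AD$, even for spaces that are not effective. We also show in $ZF+DC$ that, for projectively closed classes, the adversarial Ramsey principle is equivalent to the conjunction of determinacy on the integers and Rosendal's one-sided principle.
\end{abstract}

\section{Introduction}\label{s1}

We pursue two aims. One is to extend the adversarial Ramsey principle from Borel sets to $\infty$-Borel sets, assuming determinacy only for games on the integers. The other is to identify exactly what the principle adds to determinacy. We first recall where these questions come from. Precise definitions are given in sections \ref{s2} and \ref{s5}.

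\smallskip

Gowers \cite{Gowers} found a Ramsey theorem for block sequences in Banach spaces in which a game makes up for the absence of a pigeonhole principle. Rosendal \cite{Ros10} gave an exact form of it in countable vector spaces: every analytic set is \emph{strategically Ramsey}. He also introduced a two-sided property, that of being \emph{adversarially Ramsey}, in which both players contribute to the outcome. In \cite{Ros14} he proved it for $\boldsymbol{\Sigma}^0_3$ and $\boldsymbol{\Pi}^0_3$ sets. The two-sided principle contains both the one-sided principle and determinacy on the integers. De Rancourt \cite{dR} placed these properties in the abstract setting of \emph{Gowers spaces} and obtained the following result.

\begin{thm}[de Rancourt; $ZFC$]\label{borel}
In every Gowers space, all Borel sets are adversarially Ramsey.
\end{thm}

His proof adapts a game of Kastanas \cite{Kastanas} whose moves are subspaces. To go beyond Borel sets, it therefore needs determinacy of games on the reals, and to reach all sets it needs $AD_\R$ \cite[Corollary 2.10]{dR}. De Rancourt expected games on the integers to be enough.

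\begin{conj}[de Rancourt]\label{conj}
Assume $ZF+DC+AD$. In every effective Gowers space whose set of subspaces is contained in a Polish space, all sets are adversarially Ramsey.
\end{conj}

From now on, \emph{the base theory is $ZF+DC$}. A set $A$ of reals is \emph{$\infty$-Borel} if there are a set of ordinals $S$ and a formula $\varphi$ such that $A=\{x \mid L[S,x]\models\varphi(S,x)\}$. The pair $(S,\varphi)$ is called a \emph{code} for $A$. Under $AD$, by a theorem of Woodin, every set of reals in a model $L(S,\R)$, with $S$ a set of ordinals, is $\infty$-Borel (see \cite{CK,Larson}). Our main result is the following.

\begin{thm}[$AD$]\label{introA}
In every analytic Gowers space, all $\infty$-Borel sets are adversarially Ramsey.
\end{thm}

This applies in particular to Rosendal's vector spaces. Games on the reals with $\infty$-Borel payoff need not be determined under $AD$, since $AD_\R$ fails in $L(\R)$. So the proof of Theorem \ref{borel} does not carry over.

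\smallskip

Woodin's axiom $AD^+$ strengthens $AD$ by asking that all sets of reals be $\infty$-Borel and that certain games on ordinals be determined \cite[Section 9.1]{Woodin}. It holds in $L(\R)$ as soon as $AD$ does. Under this axiom we obtain the whole conclusion of Conjecture \ref{conj}, without the assumption of effectiveness.

\begin{thm}[$AD^+$]\label{introB}
In every Gowers space whose set of subspaces is contained in a Polish space, all sets are adversarially Ramsey.
\end{thm}

Our last result needs no extra axiom. It says that the two known consequences of the adversarial principle, taken together, imply it. It applies, for instance, to the class of projective sets and to the class of all sets.

\begin{thm}\label{introC}
For a projectively closed class $\Gamma$, the following are equivalent:
\begin{enumerate}
\item in every Gowers space of class $\Gamma$, all $\Gamma$-sets are adversarially Ramsey;
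\item all $\Gamma$-subsets of $\omega^\omega$ are determined, and in every Gowers space of class $\Gamma$, all $\Gamma$-sets are strategically Ramsey.
\end{enumerate}
\end{thm}

We do not prove Conjecture \ref{conj} in full from $AD$ alone. For arbitrary sets and with no hypothesis beyond $AD$, we prove it for analytic spaces in which any two subspaces are compatible (Theorem \ref{directed}). In general, we show that it is equivalent to its one-sided version (Corollary \ref{onesided}).

\smallskip

The closest earlier results concern one-sided properties. Harrington and Kechris \cite{HK} derived the classical Ramsey property of projective sets from projective determinacy, and Bagaria and L\'opez-Abad \cite{BLA} did the same for Gowers' property. The classical Ramsey property of $\infty$-Borel sets under $AD$ is a known consequence of the methods of Mathias \cite{Mathias}. Neeman and Norwood \cite{NN} treat happy families under $AD^+$. Smythe \cite{Smythe} proves from a supercompact cardinal that sets in $L(\R)$ are strategically Ramsey. Yung studies the one-sided Kastanas game \cite{Yung24} and topological Ramsey spaces in Solovay's model \cite{Yung26}.

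We borrow several tools. Generic filters of subspaces over a small model come from \cite{Mathias,Smythe}. The use of Vop\v{e}nka's forcing together with $\infty$-Borel codes and Turing cones is due to Woodin and Hjorth (see \cite{Hjorth,CK,CJ}). The reflection argument in section \ref{s4} is the usual way of applying $AD^+$. The step specific to the two-sided problem is to merge many winning strategies of a game on the integers into a single strategy that survives the passage to arbitrary subspaces.

\smallskip

Here is the plan. Section \ref{s2} recalls the setting and replaces strategies with trees. Theorem \ref{introA} is proved in section \ref{s3}. Section \ref{s4} deals with arbitrary sets and contains the proof of Theorem \ref{introB}. Theorem \ref{introC} is proved in section \ref{s5}.

\section{Gowers spaces and winning trees}\label{s2}

We recall the framework of \cite{dR}, and then introduce a strengthening of the adversarial Ramsey property whose witnesses are countable objects.

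\begin{defin}[de Rancourt]
A \emph{Gowers space} $\G=(P,X,\leqslant,\leqslant^*,\vartriangleleft)$ consists of a nonempty set $P$ of \emph{subspaces}, a nonempty countable set $X$ of \emph{points}, two quasiorders on $P$, and a relation $\vartriangleleft$ between nonempty finite sequences of points and subspaces. Write $p[s]=\{x\in X\mid s\concat x\vartriangleleft p\}$ for $s\in X^{<\omega}$, and write $p\lessapprox q$ for $p\leqslant q\leqslant^*p$. The axioms are:
\begin{enumerate}
\item $p\leqslant q$ implies $p\leqslant^* q$;
\item if $p\leqslant^* q$, then some $r\lessapprox p$ satisfies $r\leqslant q$;
\item every $\leqslant$-decreasing sequence $(p_n)_{n\in\omega}$ has a $\leqslant^*$-lower bound;
\item every set $p[s]$ is nonempty;
\item $p\leqslant q$ implies $p[s]\subseteq q[s]$.
\end{enumerate}
The space is \emph{effective} if $r$ in axiom 2 can be given by a function of $(p,q)$. It is \emph{analytic} if $P$ is an analytic subset of a Polish space and the relations $\leqslant$ and $\vartriangleleft$ are relatively Borel.
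\end{defin}

Two subspaces are \emph{compatible} if they have a common $\leqslant$-lower bound. Axiom 2 has three consequences that we use freely. The bound in axiom 3 can be taken $\leqslant p_0$. If $q\leqslant^*p$, then every $r\leqslant q$ is compatible with $p$. Finitely many subspaces $\lessapprox q$ have a common $\leqslant$-lower bound. We always assume that $X\subseteq\omega$.

\smallskip

Say that $s\in X^{<\omega}$ \emph{belongs to} player \I{} if its length is even, and to player \II{} otherwise. In the \emph{adversarial games} $A_q$ and $B_q$, the players build an element of $X^\omega$, the outcome, one term at a time. Once a finite sequence $s$ has been built, the player to whom $s$ does not belong chooses a subspace $r\leqslant q$, and the other player chooses the next term in $r[s]$. In $A_q$, the subspaces chosen by \I{} must be $\lessapprox q$. In $B_q$, this is required of those chosen by \II{}. For $\X\subseteq X^\omega$, put $\X_{\I}=\X$ and $\X_{\II}=X^\omega\setminus\X$.

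\begin{defin}
A set $\X\subseteq X^\omega$ is \emph{adversarially Ramsey} if below every $p\in P$ there is $q\leqslant p$ such that \I{} can force the outcome of $A_q$ into $\X_{\I}$, or \II{} can force the outcome of $B_q$ into $\X_{\II}$.
\end{defin}

Let $Y\subseteq X$. Say that $Y$ is \emph{$(q,s)$-dense} if it meets $r[s]$ for every $r\leqslant q$. Say that $Y$ is \emph{$(q,s)$-large} if it contains $r[s]$ for some $r\lessapprox q$.

\begin{lem}\label{decide}
\begin{enumerate}
\item If $q'\leqslant^*q$, then $(q,s)$-dense sets are $(q',s)$-dense, and $(q,s)$-large sets are $(q',s)$-large.
\item Given $p\in P$ and countably many pairs $(s,Y)$, there is $q\leqslant p$ such that, for each of them, either $Y$ is $(q,s)$-large or $X\setminus Y$ is $(q,s)$-dense.
\end{enumerate}
\end{lem}

\begin{proof}
1. Density is inherited because every $r\leqslant q'$ is compatible with $q$. If $r\lessapprox q$, then $q'\leqslant^* r$, so some $r'\lessapprox q'$ satisfies $r'\leqslant r$. Hence largeness is inherited.

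2. If $X\setminus Y$ is not $(p,s)$-dense, then $r[s]\subseteq Y$ for some $r\leqslant p$, and $Y$ is $(r,s)$-large. Treat the pairs one after another along a decreasing sequence, and conclude by axiom 3 and part 1.
\end{proof}

All our trees are nonempty. For a tree $T\subseteq X^{<\omega}$, let $[T]$ be its set of infinite branches, and let $T_s=\{x\mid s\concat x\in T\}$ be its \emph{successor set} at $s$.

\begin{defin}
Let $J$ be a player. A \emph{$J$-tree below $q$} is a tree $T$ such that, for every $s\in T$, the set $T_s$ is $(q,s)$-dense if $s$ belongs to $J$, and $(q,s)$-large otherwise. A set $\X$ is \emph{tree-Ramsey} if for every $p\in P$ there are $q\leqslant p$, a player $J$, and a $J$-tree $T$ below $q$ with $[T]\subseteq\X_J$.
\end{defin}

The next lemma is the reason why we never need effectiveness.

\begin{lem}\label{treeadv}
Every tree-Ramsey set is adversarially Ramsey.
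\end{lem}

\begin{proof}
Let $T$ be a $J$-tree below $q$. For each of the countably many $s\in T$ not belonging to $J$, choose $r_s\lessapprox q$ with $r_s[s]\subseteq T_s$. At such a node, $J$ plays $r_s$. At a node $s\in T$ belonging to $J$, the answer of $J$ to a subspace $r\leqslant q$ is the least element of $T_s\cap r[s]$. This strategy keeps the outcome in $[T]$.
\end{proof}

Determinacy on the integers provides trees of a weaker kind. A \emph{system} is a family $\B=(\B_s)_{s\in X^{<\omega}}$, where each $\B_s$ is a nonempty set of nonempty subsets of $X$. A \emph{$(J,\B)$-tree} is a tree $T$ such that, for every $s\in T$, the set $T_s$ meets every member of $\B_s$ if $s$ belongs to $J$, and contains a member of $\B_s$ otherwise.

\begin{lem}\label{countable}
Suppose that every $\B_s$ is countable, and that all preimages of $\X$ under continuous maps $\omega^\omega\to X^\omega$ are determined. Then for some player $J$ there is a $(J,\B)$-tree $T$ with $[T]\subseteq\X_J$.
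\end{lem}

\begin{proof}
Consider the following game. Once $s$ has been built, the player to whom $s$ does not belong chooses $B\in\B_s$, and the other player chooses the next term in $B$. After enumerating the possible moves, this is a game on the integers whose outcome is a continuous function of the play. So some player $J$ has a strategy to reach $\X_J$.

We define $T$ by induction. To each $s\in T$ we attach a partial play $\pi_s$ that follows the strategy and in which $s$ has just been built. If $s$ belongs to $J$, let $T_s$ be the set of answers of the strategy, after $\pi_s$, to the members of $\B_s$. Otherwise, let $T_s$ be the set that the strategy chooses after $\pi_s$. In both cases, for $x\in T_s$, let $\pi_{s\concat x}$ be the first extension of $\pi_s$ by one round that follows the strategy and produces $x$. Every $y\in[T]$ is the outcome of the play $\bigcup_n\pi_{y\restriction n}$, so it lies in $\X_J$.
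\end{proof}

\section{The adversarial Ramsey property for $\infty$-Borel sets}\label{s3}

Throughout this section we assume $AD$. A set of reals is \emph{Suslin} if it is the projection of the set of branches of a tree on $\omega\times\lambda$, for some ordinal $\lambda$. Such a set is $\infty$-Borel, by absoluteness of wellfoundedness. We rely on the following known results.

\begin{fact}[$AD$]\label{facts}
\begin{enumerate}
\item Every subset of a Polish space has the Baire property, and wellordered unions of meager sets are meager. Every wellorderable family of subsets of a countable set is countable. (See \cite{Larson}.)
\item (Martin \cite{Martin}.) Every set of Turing degrees contains a cone or is disjoint from a cone.
\item (Moschovakis; see \cite{Mos,Larson}.) The Suslin sets include the Borel sets, and are closed under continuous preimages, countable unions and intersections, and both quantifiers over the reals. Every Suslin relation can be uniformized.
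\item (Woodin; see \cite[Fact 7.13]{Chan}.) Projections of $\infty$-Borel sets are $\infty$-Borel.
\end{enumerate}
\end{fact}

Call a Gowers space \emph{bi-Suslin} if $P\subseteq2^\omega$ and the sets $P$, $\leqslant$ and $\vartriangleleft$ are Suslin and have Suslin complements. Nothing is asked of $\leqslant^*$. After a Borel injection of the ambient Polish space into $2^\omega$, every analytic Gowers space is bi-Suslin. So by Lemma \ref{treeadv}, Theorem \ref{introA} follows from the next statement.

\begin{thm}[$AD$]\label{main}
In a bi-Suslin Gowers space, every $\infty$-Borel set is tree-Ramsey.
\end{thm}

Here is the idea. Given a countable filter $U$ of subspaces, Lemma \ref{countable} yields a tree whose successor sets, at the nodes of the winner, meet all members of $U$. These sets may nevertheless be avoided by smaller subspaces. We will show that the tree can be replaced with one whose successor sets are definable from $U$. We will also choose $U$ so that it decides all such sets.

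\smallskip

For an arbitrary set $b$, let $\OD_b$ be the class of sets definable from ordinals and the single parameter $b$. It has a wellordering definable from $b$, uniformly in $b$. The sets hereditarily in $\OD_b$ form a transitive model of $ZFC$. We write $\OD_{b,d}$ for $\OD_{(b,d)}$, and we regard subsets of $\omega^{<\omega}$ as reals. The first lemma is standard.

\begin{lem}\label{cone}
For every $b$, there is a cone of Turing degrees $d$ such that every $\OD_{b,d}$ real is $\OD_b$.
\end{lem}

\begin{proof}
Otherwise, for a cone of degrees $d$, there is a least $f(d)\in2^\omega$ in $\OD_{b,d}\setminus\OD_b$. Each bit of $f(d)$ is constant on a cone, so $f$ has a constant value $y$ on a cone. This defines $y$ from $b$, a contradiction.
\end{proof}

The second lemma merges a family of trees into one. It is the only place where $\infty$-Borel codes are used.

\begin{lem}\label{merge}
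Let $\W$ be a set of trees on $X$ with an $\infty$-Borel code $(S,\varphi)$, where $S\in\OD_b$. Let $\T\subseteq\W$ be nonempty and $\OD_b$. Then there is a tree $T^*$ such that:
\begin{enumerate}
\item for every $s\in T^*$, the set $T^*_s$ is $\OD_b$, and it contains $T_s$ for some $T\in\T$ with $s\in T$;
\item every branch of $T^*$ is a branch of some member of $\W$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a degree $d$ in the cone of Lemma \ref{cone}, so large that the countable set $\T_d$ of members of $\T$ recursive in $d$ is nonempty. Let $H$ be the class of sets hereditarily in $\OD_{b,d}$. Note that $S\in H$.

Let $\mathbb V$ be the set of nonempty $\OD_{b,d}$ subsets of $\T_d$, ordered by inclusion. Using the wellordering of $\OD_{b,d}$, we identify $\mathbb V$ with a poset in $H$. Its subsets in $H$ are exactly its $\OD_{b,d}$ subsets. For a filter $G\subseteq\mathbb V$, put
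\[
T^G=\{s\mid \exists c\in G\ \forall T\in c\ \ s\in T\}.
\]
This is the interpretation by $G$ of a name $\dot T\in H$.

\begin{fact}\label{vopenka}
If $G$ is generic over $H$, then $T^G\in\W$.
\end{fact}

\begin{proof}
For $T\in\T_d$, let $G_T=\{c\in\mathbb V\mid T\in c\}$. If $D\in H$ is dense, then $\T_d\setminus\bigcup D$ is $\OD_{b,d}$ and includes no member of $D$, so it is empty. Thus $G_T$ is generic over $H$, and clearly $T^{G_T}=T$. As $T\in\W$, we have $L[S,T]\models\varphi(S,T)$. Every condition lies in some $G_T$, so no condition forces $L[S,\dot T]\models\neg\varphi(S,\dot T)$. Therefore $L[S,T^G]\models\varphi(S,T^G)$ for every generic $G$.
\end{proof}

By Fact \ref{facts}(1), $\mathbb V$ is countable. By the same fact, it has only countably many subsets in $H$. Let $(D_n)_{n\in\omega}$ enumerate the dense ones.

We build $T^*$ by induction, together with conditions $c_s$ for $s\in T^*$, in such a way that all trees in $c_s$ contain $s$. Put $c_\varnothing=\T_d$. Given $c_s$, let
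\[
T^*_s=\bigcup_{T\in c_s}T_s .
\]
For $x\in T^*_s$, the set $\{T\in c_s\mid s\concat x\in T\}$ is a condition. Let $c_{s\concat x}$ be the least member of $D_{|s|}$ below it.

Each $T^*_s$ is defined from $s$ and $c_s$. It is thus $\OD_{b,d}$, hence $\OD_b$ by the choice of $d$. This gives 1. If $y\in[T^*]$, the conditions $c_{y\restriction n}$ generate a filter $G$ that is generic over $H$, and $y\in[T^G]$. So 2 follows from Fact \ref{vopenka}.
\end{proof}

We now turn to the choice of the filter. Fix a bi-Suslin Gowers space $\G$ and $p\in P$. By Fact \ref{facts}(3), there are three functions with values in $P$ having the following properties.
\begin{itemize}
\item If $r$ and $r'$ are compatible, then $f_1(r,r')$ is a common lower bound of $r$ and $r'$.
\item If $\vec r=(r_n)_{n\in\omega}$ is $\leqslant$-decreasing, then $f_2(\vec r\,)\leqslant r_0$, and every subspace $\leqslant f_2(\vec r\,)$ is compatible with every $r_n$. Such a subspace exists by axioms 2 and 3.
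\item If $Y$ is not $(r,s)$-dense, then $r'=f_3(r,s,Y)$ satisfies $r'\leqslant r$ and $r'[s]\cap Y=\varnothing$.
\end{itemize}
Observe that none of the three relations being uniformized mentions $\leqslant^*$.

Let $a$ be a finite tuple whose entries include $\G$, $p$, $f_1$, $f_2$ and $f_3$. Let $Q$ be the set of all $\OD_a$ subspaces $r\leqslant p$. It is countable and contains $p$. For a $\leqslant$-decreasing sequence $\vec q\in Q^\omega$, put $U(\vec q\,)=\{r\in Q\mid\exists n\ q_n\leqslant r\}$.

\begin{lem}\label{filter}
There is a $\leqslant$-decreasing sequence $\vec q\in Q^\omega$ such that $U=U(\vec q\,)$ has the following property. If $s\in X^{<\omega}$, and if $Y\subseteq X$ is $\OD_{a,U}$ and meets $r[s]$ for all $r\in U$, then $Y$ is $(r,s)$-dense for some $r\in U$.
\end{lem}

\begin{proof}
Give $Q$ the discrete topology. For $r\in Q$, let $Z_r\subseteq Q^\omega$ be the Polish space of decreasing sequences that start with $r$. For a property $\Phi$ of subsets of $Q$, write $r\Vdash\Phi$ if $U(\vec q\,)$ satisfies $\Phi$ for comeagerly many $\vec q\in Z_r$.

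Consider the basic open subset of $Z_r$ given by a finite sequence with last term $r'$. Deleting the terms that precede this last one is a homeomorphism onto $Z_{r'}$, and it does not change $U(\vec q\,)$. Together with Fact \ref{facts}(1), this gives the following rules, in which all subspaces are taken in $Q$.
\begin{enumerate}
\item[(a)] If $r\Vdash\Phi$ and $r'\leqslant r$, then $r'\Vdash\Phi$.
\item[(b)] If every $r'\leqslant r$ has some $r''\leqslant r'$ with $r''\Vdash\Phi$, then $r\Vdash\Phi$.
\item[(c)] Every $r$ has some $r'\leqslant r$ with $r'\Vdash\Phi$ or $r'\Vdash\neg\Phi$.
\item[(d)] If $r$ forces each member of a wellordered family of properties, then it forces their conjunction.
\end{enumerate}

Let $F\colon\mathcal P(Q)\to2^\omega$ be an $\OD_a$ function. We claim that $p\Vdash F(U)\in\OD_a$. Fix $r\in Q$. Using (c), define $r\geqslant r_0\geqslant r_1\geqslant\cdots$ in $Q$ and $y\in2^\omega$ such that $r_n\Vdash F(U)(n)=y(n)$. At each step, take the least possible $r_n$ in the wellordering of $\OD_a$. Then $\vec r$ and $y$ are $\OD_a$, so $r^*=f_2(\vec r\,)$ lies in $Q$. Every $r'\leqslant r^*$ in $Q$ is compatible with $r_n$, and the common lower bound $f_1(r',r_n)$ lies in $Q$. By (a) and (b), we get $r^*\Vdash F(U)(n)=y(n)$ for all $n$. Hence $r^*\Vdash F(U)=y$. As $r^*\leqslant r$, the claim follows from (b).

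The $\OD_a$ functions $F$ form a wellordered family, and every $\OD_{a,U}$ real is equal to $F(U)$ for one of them. By (d), $p$ forces that every $\OD_{a,U}$ real is $\OD_a$.

Now fix $s$ and an $\OD_a$ set $Y\subseteq X$. For $r\in Q$, either $Y$ is $(r,s)$-dense, or $r'=f_3(r,s,Y)$ is a member of $Q$ below $r$ with $r'[s]\cap Y=\varnothing$. By (b), $p$ forces that $U$ has a member $r$ such that $Y$ is $(r,s)$-dense or disjoint from $r[s]$. By (d), $p$ forces this for all such pairs $(s,Y)$ at once. So comeagerly many $\vec q\in Z_p$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\X$ be $\infty$-Borel and let $p\in P$. For each player $J$, let $\W_J$ be the set of trees $T$ on $X$ with $[T]\subseteq\X_J$. The $\infty$-Borel sets form a Boolean algebra containing the Borel sets, so $\W_J$ is $\infty$-Borel by Fact \ref{facts}(4).

Choose the tuple $a$ as above, and let its entries also include $\X$ and codes for $\W_{\I}$ and $\W_{\II}$. Let $\vec q$ and $U$ be given by Lemma \ref{filter}. Take $q\leqslant p$ with $q\leqslant^*q_n$ for all $n$. Then $q\leqslant^*r$ for every $r\in U$.

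Consider the system $\B_s=\{r[s]\mid r\in U\}$. By Lemma \ref{countable}, there is a player $J$ for whom the set $\T$ of $(J,\B)$-trees in $\W_J$ is nonempty. This set is $\OD_{a,U}$. Apply Lemma \ref{merge} to $b=(a,U)$, $\W_J$ and $\T$. We obtain a $(J,\B)$-tree $T^*$ with $[T^*]\subseteq\X_J$, all of whose successor sets are $\OD_{a,U}$.

Let $s\in T^*$. If $s$ does not belong to $J$, then $T^*_s\supseteq r[s]$ for some $r\in U$, so $T^*_s$ is $(r,s)$-large. If $s$ belongs to $J$, then $T^*_s$ meets $r[s]$ for all $r\in U$, so it is $(r,s)$-dense for some $r\in U$ by Lemma \ref{filter}. In both cases, Lemma \ref{decide}(1) allows us to replace $r$ with $q$. Thus $T^*$ is a $J$-tree below $q$.
\end{proof}

\section{Arbitrary sets}\label{s4}

In this section we remove the assumption on $\X$, first under $AD^+$, and then under $AD$ for a special class of spaces. The first step uses Woodin's basis theorem (see \cite[Section 9.1]{Woodin} and \cite{ST}).

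\begin{fact}[Woodin; $AD^+$]\label{basis}
Let $\psi(A)$ be a statement about a set of reals $A$ in which all quantifiers range over integers or reals. If $\psi(A)$ holds for some $A$, then it holds for some Suslin set $A$ with Suslin complement.
\end{fact}

\begin{proof}[Proof of Theorem \ref{introB}]
By Lemma \ref{treeadv}, it suffices to show that all sets are tree-Ramsey. Suppose that $(\G,\X)$ is a counterexample. We may assume that $P\subseteq2^\omega$, and code $P$, $X$, $\leqslant$, $\leqslant^*$, $\vartriangleleft$ and $\X$ by their disjoint union, a set of reals $A$.

Sequences of subspaces and trees on $X$ are coded by reals. So the axioms of a Gowers space, and the statement that $\X$ is not tree-Ramsey, quantify only over integers and reals. By Fact \ref{basis}, there is a counterexample in which $\G$ is bi-Suslin and $\X$ is Suslin. This contradicts Theorem \ref{main}.
\end{proof}

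\begin{cor}\label{LR}
In $L(\R)$, the conclusion of Theorem \ref{introB} is equivalent to $AD$.
\end{cor}

\begin{proof}
If $L(\R)\models AD$, then $L(\R)$ satisfies $DC$ by Kechris \cite{Kechris} and $AD^+$ by Woodin (see \cite{Woodin,Larson}). So Theorem \ref{introB} applies there. Conversely, take $X=\omega$ and a single subspace $p$, with $p[s]=\omega$ for all $s$. The adversarially Ramsey sets of this space are the determined sets.
\end{proof}

So the adversarial Ramsey principle for all sets, in all these spaces, has exactly the consistency strength of $AD$. If it is consistent, it does not imply $AD_\R$.

\begin{rem}
The result on approximate Gowers spaces in \cite[Corollary 4.8]{dR} uses $AD_\R$ only to obtain the Ramsey properties in an auxiliary Gowers space with the same subspaces. By Theorem \ref{introB}, it therefore holds under $AD^+$.
\end{rem}

We now return to $AD$. When no two subspaces are incompatible, an arbitrary set can be reduced to a Suslin one. An example is the space of all finite-codimensional subspaces of a countable infinite-dimensional vector space, with $\leqslant$ the inclusion and $\leqslant^*$ the full relation. In its adversarial games, both players have continuum many moves.

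\begin{thm}[$AD$]\label{directed}
Let $\G$ be a bi-Suslin Gowers space in which any two subspaces are compatible. Then every $\X\subseteq X^\omega$ is adversarially Ramsey.
\end{thm}

\begin{proof}
Consider the system $\B_s=\{r[s]\mid r\in P\}$, and let $\T_J$ be the set of $(J,\B)$-trees. It is Suslin by Fact \ref{facts}(3). By compatibility, $\T_J$ contains every $J$-tree below any subspace. If $T\in\T_{\I}$ and $T'\in\T_{\II}$, then $T\cap T'$ has no terminal node. Let $\ell(T\cap T')$ be its leftmost branch.

Let \I{} and \II{} write, one bit at a time, subsets $T$ and $T'$ of $X^{<\omega}$. Player \I{} wins if $T\in\T_{\I}$, and either $T'\notin\T_{\II}$ or $\ell(T\cap T')\in\X$. Some player $J$ has a winning strategy. Let $K$ be the opponent. The strategy induces a continuous map $\sigma\colon\T_K\to\T_J$ such that
\[
\Y=\{\ell(T\cap\sigma(T))\mid T\in\T_K\}\subseteq\X_J .
\]
The set $\Y$ is Suslin, and it meets $[T]$ for every $T\in\T_K$.

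Let $p\in P$. By Theorem \ref{main}, there is $q\leqslant p$ below which there is either a $J$-tree with all branches in $\Y$, or a $K$-tree with no branch in $\Y$. The second case is impossible. So $\X$ is tree-Ramsey.
\end{proof}

\section{From strategically Ramsey sets to adversarially Ramsey sets}\label{s5}

This section is devoted to Theorem \ref{introC}, and we no longer assume $AD$. We first recall the one-sided games of \cite{Ros10,dR}. In \emph{Gowers' game} $G_q$, once $s$ has been built, \I{} chooses $r\leqslant q$ and \II{} chooses the next term in $r[s]$. The \emph{asymptotic game} $F_q$ has the additional rule that $r\lessapprox q$.

\begin{defin}
A set $\X\subseteq X^\omega$ is \emph{strategically Ramsey} if below every $p\in P$ there is $q\leqslant p$ such that \I{} can force the outcome of $F_q$ out of $\X$, or \II{} can force the outcome of $G_q$ into $\X$.
\end{defin}

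A class $\Gamma$ of subsets of Polish spaces is \emph{projectively closed} if it contains the Borel sets and is closed under Borel preimages, finite unions, complements and projections. A Gowers space is \emph{of class $\Gamma$} if $P$ is a subset of a Polish space and $P$, $\leqslant$, $\leqslant^*$ and $\vartriangleleft$ are in $\Gamma$.

\smallskip

The implication from 1 to 2 in Theorem \ref{introC} is known. Determinacy is the case of the space with a single subspace. The strategic Ramsey property follows by adding dummy coordinates, as in the first paragraph of the proof of \cite[Theorem 3.3]{dR}. That construction preserves the class of the space and its effectiveness, and needs no choice.

For the converse, we build a space in which player \II{} produces, at the same time, a countable system and a winning tree for it. We then merge the trees that she produces, much as in Lemma \ref{merge}.

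\begin{proof}[Proof that 2 implies 1 in Theorem \ref{introC}]
Fix a Gowers space $\G$ of class $\Gamma$, a $\Gamma$-set $\X\subseteq X^\omega$, and $p\in P$. Let $(s_n)_{n\in\omega}$ list $X^{<\omega}$, with every sequence appearing infinitely often. Define a space $\G'$ as follows.
\begin{itemize}
\item Its points are the pairs $(E,\varepsilon)$, where $E\subseteq X$ is finite and nonempty and $\varepsilon\in\{0,1\}$.
\item Its subspaces are the pairs $(r,\A)$, where $r\in P$ and $\A$ is a finite set of pairs $(s,Y)$ such that $Y$ is $(r,s)$-dense.
\item $(r,\A)\leqslant(r',\A')$ means that $r\leqslant r'$ and $\A\supseteq\A'$, while $(r,\A)\leqslant^*(r',\A')$ means that $r\leqslant^*r'$.
\item $(E_i,\varepsilon_i)_{i\leqslant n}\vartriangleleft(r,\A)$ means that $E_n\subseteq r[s_n]$ and that $E_n$ meets every $Y$ with $(s_n,Y)\in\A$.
\end{itemize}
Axioms 1 and 5 are immediate. For axiom 2, take $(r'',\A\cup\A')$, where $r''$ is given by axiom 2 in $\G$. For axiom 3, take $(r^*,\varnothing)$, where $r^*$ is given by axiom 3 in $\G$. Axiom 4 holds because $r[s_n]$ is nonempty and meets each of the finitely many sets $Y$ concerned. Finite subsets of $X^{<\omega}\times\mathcal P(X)$ are points of the Polish space of its compact subsets. So $\G'$ is a Gowers space of class $\Gamma$.

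\smallskip

Let $(w_k)_{k\geqslant1}$ enumerate $X^{<\omega}$ without repetition. To a sequence $h=(E_n,\varepsilon_n)_{n\in\omega}$ of points of $\G'$, we associate three objects:
\begin{itemize}
\item the system $\B^h$, where $\B^h_s$ consists of the sets $\bigcup\{E_n\mid n\geqslant k,\ s_n=s\}$ for $k\in\omega$;
\item the player $J^h$, who is \I{} if $\varepsilon_0=0$ and \II{} otherwise;
\item the set $T^h=\{w_k\mid k\geqslant 1,\ \varepsilon_k=1\}$.
\end{itemize}
Let $\W$ be the set of all $h$ such that $T^h$ is a $(J^h,\B^h)$-tree with $[T^h]\subseteq\X_{J^h}$. Then $\W\in\Gamma$. The system $\B^h$ does not depend on the bits $\varepsilon_n$. So by Lemma \ref{countable}, every sequence $(E_n)_{n\in\omega}$ can be completed with bits into a member of $\W$.

\begin{fact}\label{noI}
Player \I{} cannot force the outcome out of $\W$ in any asymptotic game $F_u$ of $\G'$.
\end{fact}

\begin{proof}
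Given a strategy for \I{}, we choose sets $E_n$ by induction so that they are legal against it whatever bits are attached to them. At step $n$, the $2^n$ choices of the earlier bits lead the strategy to finitely many subspaces $\lessapprox u$. Choose $E_n$ legal for a common lower bound of these. This is possible because legality depends only on $n$ and $E_n$. At the end, some choice of bits gives an outcome in $\W$.
\end{proof}

Since $\W$ is strategically Ramsey, there is $u=(q_0,\A)\leqslant(p,\varnothing)$ such that \II{} has a strategy in $G_u$ to reach $\W$. We turn this strategy into a tree $S$ on the points of $\G'$, as in Lemma \ref{countable}. To each node $t$ is attached a partial play that follows the strategy. The set $S_t$ consists of the answers of the strategy to all possible next moves of \I{}. For each answer, we choose one move that provokes it. Only countably many choices are made, so $DC$ suffices. We get $[S]\subseteq\W$, and also:
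\begin{itemize}
\item[$(*)$] for all $t\in S$ and $v\leqslant u$, there is $h\in[S]$ extending $t$ such that $h\restriction n\vartriangleleft v$ for all $n>|t|$.
\end{itemize}

Say that $t\in S$ \emph{declares} $w_k$ if $k<|t|$ and the bit of $t$ with index $k$ is $1$. Fix $t_\varnothing\in S$ declaring the empty sequence, and let $J$ be the player named by its first bit. For $t\in S$ and $s\in X^{<\omega}$, put
\[
Y_{t,s}=\bigcup\{(T^h)_s\mid h\in[S],\ t\subseteq h\}.
\]
By Lemma \ref{decide}(2), there is $q\leqslant q_0$ such that, for all $t$ and $s$, either $Y_{t,s}$ is $(q,s)$-large or its complement is $(q,s)$-dense.

\begin{fact}\label{succ}
Suppose that $t\in S$ extends $t_\varnothing$ and declares $s$. Then $Y_{t,s}$ is $(q,s)$-dense if $s$ belongs to $J$, and $(q,s)$-large otherwise.
\end{fact}

\begin{proof}
Write $Y=Y_{t,s}$. For every $h\in[S]$ extending $t$, the set $T^h$ is a $(J,\B^h)$-tree containing $s$, and $(T^h)_s\subseteq Y$.

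Suppose that $s$ belongs to $J$, and let $r\leqslant q$. Take $h$ given by $(*)$ for $v=(r,\A)$. Some member of $\B^h_s$ is contained in $r[s]$, and $(T^h)_s$ meets that member. So $Y$ meets $r[s]$.

Suppose that $s$ does not belong to $J$ and that $Y$ is not $(q,s)$-large. Then $X\setminus Y$ is $(q,s)$-dense, so $v=(q,\A\cup\{(s,X\setminus Y)\})$ is a subspace below $u$. Take $h$ given by $(*)$ for this $v$. Every member of $\B^h_s$ meets $X\setminus Y$. So none is contained in $(T^h)_s$, a contradiction.
\end{proof}

Finally, we build a tree $T^*$, together with nodes $t_s\in S$ declaring $s$ for all $s\in T^*$, starting from $t_\varnothing$. Given $t_s$, let $T^*_s=Y_{t_s,s}$. For $x\in T^*_s$, let $t_{s\concat x}$ be a proper extension of $t_s$ in $S$ that declares $s\concat x$. One exists by the definition of $Y_{t_s,s}$.

By Fact \ref{succ}, $T^*$ is a $J$-tree below $q$. If $y\in[T^*]$, then $h=\bigcup_nt_{y\restriction n}$ is a branch of $S$ with $J^h=J$, and $y\in[T^h]\subseteq\X_J$. Thus $\X$ is tree-Ramsey, and Lemma \ref{treeadv} completes the proof.
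\end{proof}

The verification of axiom 2 above shows that $\G'$ is effective whenever $\G$ is. Taking for $\Gamma$ the class of all sets, we see that what remains of Conjecture \ref{conj} is a one-sided problem.

\begin{cor}[$AD$]\label{onesided}
Consider the effective Gowers spaces whose set of subspaces is contained in a Polish space. All sets are adversarially Ramsey in all of these spaces if and only if all sets are strategically Ramsey in all of them.
\end{cor}

\end{document}
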